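\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[arrow,matrix]{xy}

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathscr R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Cone}{Cone}
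\DeclareMathOperator{\gl}{gl.dim}

\begin{document}

\title{A short proof of the algebraic classification of module spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a symmetric ring spectrum whose homotopy ring is concentrated in degrees divisible by $N$ and has graded global dimension less than $N$. We give a short proof that Franke's functor from the derived category of $\pi_*R$ to the homotopy category of $R$-modules is an equivalence. This contains Patchkoria's classification of module spectra of projective dimension at most two. It also recovers, on the level of ordinary homotopy categories, the module case of a theorem of Patchkoria and Pstr\k{a}gowski. The proof uses no obstruction theory and no spectral sequence. Its main step shows by a comparison of degrees that Franke's functor turns short exact sequences into cofiber sequences.
\end{abstract}

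\maketitle

\section{Introduction}
\setcounter{subsection}{1}

Bousfield \cite{B85} described the isomorphism classes of $E(1)$-local spectra at an odd prime by algebraic invariants. Wolbert \cite{W98} did the same for modules over a ring spectrum whose homotopy ring is sparse and of global dimension at most two. To capture the morphisms as well, Franke \cite{F96} used homotopy colimits of \emph{crowned diagrams} to construct a functor $\R$ from an algebraic derived category to the homotopy category in question (see also \cite{R08}). He asserted that $\R$ is an equivalence whenever the global dimension is smaller than the period of sparseness.

Patchkoria \cite[Remark 6.3.1]{P12} found a gap in the argument. Franke needs $\R$ to preserve certain distinguished triangles, but controls only the first two of their three morphisms. For module spectra, \cite{P12} closes the gap in low dimensions by constructing crowned diagrams which represent particular mapping cones. We show that no such construction is needed, and that the general case has a short proof.

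For a symmetric ring spectrum $R$, let $\D(R)$ be the homotopy category of right $R$-modules and $\D(\pi_*R)$ the derived category of differential graded (DG) right $\pi_*R$-modules. The \emph{dimension} of an object of either category is the graded projective dimension of its homotopy or homology module.

\begin{theo}\label{main}
Let $R$ be a symmetric ring spectrum and $N$ a natural number. Assume that $\pi_nR=0$ unless $N$ divides $n$, and that $\pi_*R$ has right graded global dimension less than $N$. Then there is an equivalence of categories
$$\R\colon \D(\pi_*R)\lra\D(R)$$
together with a natural isomorphism $\pi_*\circ\R\cong H_*$.
\end{theo}

The natural isomorphism shows that $\R$ preserves dimension. Hence we obtain

\begin{coro}\label{maincor}
For every $k\geq0$, the functor $\R$ restricts to an equivalence between the full subcategories of objects of dimension at most $k$.
\end{coro}

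Theorem \ref{main} and the cases $k=1,2$ of the corollary contain the main results of \cite{P12}, namely Theorems 1.1.1 and 1.1.2 and Corollary 1.1.3 there. In that paper full faithfulness for $k=2$ requires the global dimension to be less than $N-1$. Under the same restriction the case $k=3$ was proved in \cite{P17}.

The existence of an equivalence in the full range of Theorem \ref{main} is due to Patchkoria and Pstr\k{a}gowski \cite{PP21}. They do not use Franke's functor. Instead they construct a derived $\infty$-category attached to a homology theory, identify a monad on it, and apply Goerss--Hopkins obstruction theory. Barkan \cite{Ba23} recovers the module case through obstruction theory for filtered spectra. These methods give more than we do, in particular equivalences of higher homotopy categories, and \cite{PP21} applies to general adapted homology theories.

Our argument rests on one observation. A short exact sequence of DG modules usually does not lift to a cofiber sequence of crowned diagrams. The failure is measured by a crowned diagram $W$, and the homotopy colimit of $W$ is the cofiber of a difference $l-k$ of two morphisms. It turns out that $k$ is an equivalence, while $l$ vanishes on homotopy groups for degree reasons. So $\R$ does send the sequence to a cofiber sequence (Lemma \ref{key}). This applies to \emph{any} two consecutive morphisms of a distinguished triangle, which is all that the five lemma requires. The third morphism never has to be identified.

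The construction of $\R$ and the statements of Section \ref{franke} are, apart from the formulation, those of \cite{F96, R08, P12}, and the final induction follows \cite[5.2 and 6.3]{P12}. What we add is Lemma \ref{key}, its use to bypass the gap, and a short proof of Proposition \ref{Qequiv}. In that proof, rotating one family of arrows replaces the comparison of exact sequences and the explicit homotopies of \cite[3.3]{P12}. No result of the papers discussed above is assumed.

Section \ref{prel} collects standard facts. In Section \ref{franke} we state the theorem for general stable homotopy theories and construct $\R$. Section \ref{equiv} proves that $\R$ is an equivalence and ends with examples.

\section{Preliminaries}\label{prel}

\subsection{DG modules}\label{dg}

Let $A$ be a graded ring. Modules are graded right modules, $\Hom_A$ denotes homomorphisms of degree zero, and $M[1]_n=M_{n-1}$. The zero module has projective dimension $0$. A DG module is a module $M$ with a homomorphism $d\colon M\to M[1]$ of square zero. We write $B(M)\subseteq Z(M)\subseteq M$ for its boundaries and cycles.

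Let $\F$ be the category of DG modules whose underlying graded module is projective. Every DG module has a functorial cofibrant replacement, and cofibrant DG modules lie in $\F$ \cite[2.2]{H97}. This has two standard consequences.

\begin{enumerate}
\item[(D1)] The derived category $\D(A)$ is equivalent to the localization of $\F$ at the quasi-isomorphisms.
\item[(D2)] Any two consecutive morphisms of a distinguished triangle in $\D(A)$ are isomorphic, as a diagram in $\D(A)$, to a short exact sequence with terms in $\F$.
\end{enumerate}

For (D2), rotate the triangle so that the given morphisms come last, and represent the first morphism by a chain map $f\colon M\to L$ of cofibrant DG modules. The given morphisms then become $L\to\Cone(f)\to M[1]$.

\subsection{Triangulated categories}

Let $\T$ be a triangulated category with coproducts and a compact generator $P$. We write $[X,Y]$ for morphism groups, and put $\pi_*X=[\Sigma^*P,X]$ and $A=\pi_*P$. The functor $\pi_*$ to $A$-modules is homological, preserves coproducts and reflects isomorphisms, and $\pi_*\Sigma X\cong(\pi_*X)[1]$. Let $\dim X$ be the projective dimension of $\pi_*X$. This setting includes $\T=\D(A)$, with $P=A$ and $\pi_*=H_*$. The next lemma is well known (compare \cite{BKS04}).

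\begin{lem}\label{proj}
{\rm (i)} Every projective $A$-module is isomorphic to $\pi_*F$ for some $F\in\T$.

{\rm (ii)} If $\dim F=0$, then $\pi_*\colon[F,Y]\to\Hom_A(\pi_*F,\pi_*Y)$ is bijective for all $Y\in\T$.

{\rm (iii)} If $0<\dim X<\infty$, then there is a distinguished triangle $X'\to F\to X\to\Sigma X'$ such that $\dim F=0$, $\dim X'=\dim X-1$, and $0\to\pi_*X'\to\pi_*F\to\pi_*X\to0$ is exact.
\end{lem}

\begin{proof}
Coproducts of shifts of $P$ realize all free modules and have the mapping property in (ii). Idempotents split in a triangulated category with coproducts \cite[Proposition 3.2]{BN93}. So every projective module is realized by a retract of such a coproduct, and the retract inherits the mapping property. If $\dim F=0$, the retract realizing $\pi_*F$ therefore maps isomorphically to $F$. This proves (i) and (ii). For (iii), choose homogeneous generators of $\pi_*X$ and let $F$ be the corresponding coproduct of shifts of $P$.
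\end{proof}

\subsection{Diagram categories}\label{diag}

We use stable $\infty$-categories only through their first formal properties \cite[1.1]{HA}. If $\M$ is stable, then $\Ho(\M)$ is triangulated and there are mapping spectra with $\pi_n\map(X,Y)=[\Sigma^nX,Y]$. Functor categories $\Fun(\Gamma,\M)$ are stable, with cofibers formed objectwise. \emph{Rotation}, which replaces an arrow $X\to Y$ by the arrow from $Y$ to its cofiber, is a self-equivalence of $\Fun(\Delta^1,\M)$. Every stable model category has an underlying stable $\infty$-category with the same homotopy category (\cite[7.5]{C19} and \cite[1.4.2.27]{HA}).

Let $\Gamma$ be a finite directed graph, viewed as a one-dimensional simplicial set. An object of $\Fun(\Gamma,\M)$ consists of an object for each vertex and a morphism for each edge, subject to no relations. For two such diagrams there is a fiber sequence
\begin{equation}\label{graph}
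\map(X,Y)\lra\bigoplus_{v}\map(X_v,Y_v)\lra\bigoplus_{e\colon v\to w}\map(X_v,Y_w),
\end{equation}
whose second map sends $(f_v)$ to $(f_wX_e-Y_ef_v)$. For $\Gamma=\Delta^1$ this is the usual description of maps between arrows. The general case follows because $\Gamma$ is obtained from its vertices by attaching edges.

\section{Franke's functor}\label{franke}

\subsection{Formulation of the main result}

\begin{theo}\label{general}
Let $\M$ be a stable $\infty$-category such that $\T=\Ho(\M)$ has coproducts and a compact generator $P$. Assume that $A=\pi_*P$ is concentrated in degrees divisible by $N$ and that its right graded global dimension satisfies $\gl A<N$. Then there is a functor $\R\colon\D(A)\to\T$ with the following properties.

{\rm (i)} There is a natural isomorphism $\pi_*\circ\R\cong H_*$.

{\rm (ii)} The functor $\R$ is an equivalence of categories.
\end{theo}

Theorem \ref{main} is the case where $\M$ underlies the model category of $R$-modules and $P=R$. Arbitrary stable model categories with a compact generator give the general statements of \cite[3.1]{P12}, including those for DG rings.

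If $N=1$, all $A$-modules are projective. Lemma \ref{proj} then shows that both $\pi_*$ and $H_*$ are equivalences to the category of graded $A$-modules, and the theorem follows. From now on we keep the hypotheses of Theorem \ref{general} and assume $N\geq2$.

\subsection{Pure objects}

A module is \emph{pure of weight} $i\in\Z/N\Z$ if it is concentrated in degrees congruent to $i$. Every module $M$ is naturally a direct sum of pure submodules $M^{(i)}$, and every homomorphism between pure modules of different weights is zero. An object $X\in\T$ is pure of weight $i$ if $\pi_*X$ is. In that case $\Sigma X$ is pure of weight $i+1$.

\begin{lem}\label{pure}
Let $X,Y\in\T$ be pure of the same weight.

{\rm (i)} We have $[\Sigma^jX,Y]=0$ for $0<j<N-\dim X$.

{\rm (ii)} The map $\pi_*\colon[X,Y]\to\Hom_A(\pi_*X,\pi_*Y)$ is bijective.

{\rm (iii)} Every pure module is isomorphic to the homotopy of an object of $\T$.
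\end{lem}

\begin{proof}
We use induction on the dimension. In dimension zero all three claims follow from Lemma \ref{proj}. If $\dim X>0$, take a triangle $X'\to F\to X\to\Sigma X'$ as in Lemma \ref{proj}(iii). By its construction, $F$ and $X'$ can be taken pure of the same weight as $X$. Claim (i) follows from the exact sequence
$$[\Sigma^{j+1}X',Y]\lra[\Sigma^jX,Y]\lra[\Sigma^jF,Y],$$
whose outer terms vanish by induction. Since $\dim X'\leq N-2$, claim (i) gives $[\Sigma X',Y]=0$. So $[X,Y]$ is the kernel of $[F,Y]\to[X',Y]$, which by induction is $\Hom_A(\pi_*X,\pi_*Y)$.

For (iii), write a pure module of positive projective dimension as the quotient of a pure free module by a submodule. Both are realizable by induction, and the inclusion is realizable by (ii). Its cone realizes the quotient.
\end{proof}

\subsection{Crowned diagrams and DG modules}

A \emph{crowned diagram} $X$ consists of objects $B_iX$ and $Z_iX$ of $\M$, for $i\in\Z/N\Z$, and morphisms
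$$\xymatrix@C=3.5em{\cdots & Z_{i-1}X & Z_iX & Z_{i+1}X & \cdots\\
\cdots\ar[ur] & B_{i-1}X\ar[u]^{l_{i-1}}\ar[ur]^{k_i} & B_iX\ar[u]^{l_i}\ar[ur]^{k_{i+1}} & B_{i+1}X\ar[u]^{l_{i+1}}\ar[ur] & \cdots.}$$
Let $\C_N$ be the indexing graph. We define $C_iX$ and $|X|$ by the functorial cofiber sequences
\begin{gather}
B_{i-1}X\xto{\ k_i\ }Z_iX\xto{\ j_i\ }C_iX\xto{\ p_i\ }\Sigma B_{i-1}X,\label{Cseq}\\
\bigoplus_iB_iX\xto{\ l-k\ }\bigoplus_iZ_iX\lra|X|,\label{colim}
\end{gather}
where $l$ and $k$ are the sums of the $l_i$ and the $k_i$. Thus $|X|$ is the homotopy colimit of $X$. The functors $B_i$, $Z_i$, $C_i$ and $|-|$ from $\Fun(\C_N,\M)$ to $\M$ are exact.

\begin{defi}
Let $\K\subseteq\Ho(\Fun(\C_N,\M))$ be the full subcategory of diagrams $X$ such that, for every $i$, the objects $B_iX$ and $Z_iX$ are pure of weight $i$, the map $\pi_*l_i$ is injective, and $\pi_*C_iX$ is projective.
\end{defi}

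Let $X\in\K$. Then $\pi_*k_i=0$ by weight, so (\ref{Cseq}) gives a short exact sequence
$$0\lra\pi_*Z_iX\lra\pi_*C_iX\lra(\pi_*B_{i-1}X)[1]\lra0.$$
In particular $C_iX$ is pure of weight $i$. We define a functor $\Q\colon\K\to\F$ by
$$\Q X=\bigoplus_i\pi_*C_iX,\qquad d|_{\pi_*C_iX}=\pi_*\big(\Sigma(j_{i-1}l_{i-1})\circ p_i\big).$$
The differential has square zero because $p_{i-1}j_{i-1}=0$. For $M=\Q X$, the short exact sequence and the injectivity of $\pi_*l_i$ give natural identifications
\begin{equation}\label{ident}
\pi_*B_iX=B(M)^{(i)},\qquad\pi_*Z_iX=Z(M)^{(i)},\qquad\pi_*C_iX=M^{(i)}.
\end{equation}
Under these, $l_i$ and $j_i$ induce the inclusions and $p_i$ induces $d$. Since $B(M)$ is a submodule of the projective module $M$ and $\gl A\leq N-1$, we also have
\begin{equation}\label{dimB}
\dim B_iX\leq N-2.
\end{equation}

\begin{prop}\label{Qequiv}
The functor $\Q\colon\K\to\F$ is an equivalence of categories.
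\end{prop}

\begin{proof}
Let $M\in\F$. By Lemma \ref{pure} there are objects $C_i$ and $B_i$ realizing $M^{(i)}$ and $B(M)^{(i)}$, and morphisms $p_i\colon C_i\to\Sigma B_{i-1}$ realizing $d$. Extend $p_i$ to a cofiber sequence of the form (\ref{Cseq}). This defines $Z_i$ and $k_i$, and $\pi_*Z_i=Z(M)^{(i)}$ because $\pi_*p_i$ is surjective. By Lemma \ref{pure}(ii), the inclusion $B(M)^{(i)}\subseteq Z(M)^{(i)}$ is realized by some $l_i\colon B_i\to Z_i$. We have constructed $X\in\K$ with $\Q X\cong M$.

Now let $X,Y\in\K$, and put $M=\Q X$ and $L=\Q Y$. We compute $[X,Y]$ by considering first the arrows $k_i$ and then the arrows $l_i$.

Regard $k_i^X$ and $k_i^Y$ as objects of $\Fun(\Delta^1,\M)$. Rotating twice identifies $\map(k_i^X,k_i^Y)$ with $\map(p_i^X,p_i^Y)$. So (\ref{graph}) for a single edge gives an exact sequence
\begin{multline*}
[\Sigma C_iX,\Sigma B_{i-1}Y]\lra\pi_0\map(k_i^X,k_i^Y)\\
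\lra[C_iX,C_iY]\oplus[\Sigma B_{i-1}X,\Sigma B_{i-1}Y]\lra[C_iX,\Sigma B_{i-1}Y].
\end{multline*}
The first group vanishes by Lemma \ref{proj}(ii), since $\pi_*\Sigma C_iX$ is projective of weight $i+1$ and $\Sigma B_{i-1}Y$ has weight $i$. The three groups in the second line are groups of module homomorphisms, by Lemma \ref{pure}(ii). Hence $\bigoplus_i\pi_0\map(k_i^X,k_i^Y)$ is identified with
$$G=\{(f,g)\in\Hom_A(M,L)\oplus\Hom_A(B(M),B(L))\mid g[1]\circ d=d\circ f\}.$$
The morphisms of arrows corresponding to $(f,g)$ induce $g$ on the modules $\pi_*B_iX$ and $f$ on the modules $\pi_*C_iX$. Therefore they induce the restriction of $f$ on the submodules $\pi_*Z_iX$.

Every vertex of $\C_N$ lies on exactly one of the edges $k_i$. Forming the fiber in (\ref{graph}) first over these edges and then over the edges $l_i$ gives a fiber sequence
$$\map(X,Y)\lra\bigoplus_i\map(k_i^X,k_i^Y)\lra\bigoplus_i\map(B_iX,Z_iY),$$
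and hence an exact sequence
$$\bigoplus_i[\Sigma B_iX,Z_iY]\lra[X,Y]\lra G\lra\bigoplus_i[B_iX,Z_iY].$$
The first group vanishes by (\ref{dimB}) and Lemma \ref{pure}(i). By Lemma \ref{pure}(ii) the last group is $\Hom_A(B(M),Z(L))$, and the last map sends $(f,g)$ to $f|_{B(M)}-g$. Its kernel consists of the pairs $(f,f|_{B(M)})$ with $f$ a chain map. Thus $\Q$ maps $[X,Y]$ bijectively onto the chain maps $M\to L$.
\end{proof}

\subsection{Proof of Theorem \ref{general}(i)}

For $X\in\K$ the map $\pi_*(l-k)=\pi_*l$ is injective. So (\ref{colim}) and (\ref{ident}) give a natural isomorphism
$$\pi_*|X|\cong Z(\Q X)/B(\Q X)=H_*\Q X.$$
Choose an inverse $\Q^{-1}$ of $\Q$. Since $\pi_*$ reflects isomorphisms, the functor $M\mapsto|\Q^{-1}M|$ from $\F$ to $\T$ inverts quasi-isomorphisms. By (D1) it induces a functor
$$\R\colon\D(A)\lra\T$$
with $\pi_*\circ\R\cong H_*$. This functor preserves finite direct sums, so it is additive.\qed

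\section{The equivalence}\label{equiv}

\subsection{The exactness lemma}

\begin{lem}\label{key}
Let $X'\xto{u}X\xto{v}X''$ be morphisms in $\K$ such that
$$0\lra\Q X'\lra\Q X\lra\Q X''\lra0$$
is exact. Then $|X'|\xto{|u|}|X|\xto{|v|}|X''|$ extends to a distinguished triangle in $\T$.
\end{lem}

\begin{proof}
We work in the triangulated category $\Ho(\Fun(\C_N,\M))$. Let $Y$ be a cone of $u$. Since $\Q$ is faithful, $vu=0$, so $v$ factors through some morphism $w\colon Y\to X''$. Let $W$ be a cone of $w$. As $|-|$ is exact, it suffices to prove that $|W|=0$.

First apply $C_i$. The map $\pi_*C_iu$ is injective, so $\pi_*C_iY$ is its cokernel. By hypothesis $\pi_*C_iw$ is then an isomorphism. Hence $C_iW=0$, which means that
$$k_i\colon B_{i-1}W\lra Z_iW\quad\text{is an equivalence for every }i.$$

Next apply $B_i$. An injective chain map is injective on boundaries, and a surjective chain map is surjective on boundaries. So by (\ref{ident}), $\pi_*B_iu$ is injective and $\pi_*B_iv$ is surjective. The first fact shows that $B_iY$ is pure of weight $i$. The second shows that $\pi_*B_iw$ is surjective, so that $\pi_*B_iW\cong(\ker\pi_*B_iw)[1]$. Hence
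$$B_iW\quad\text{is pure of weight }i+1\text{ for every }i.$$

It follows that $Z_iW\simeq B_{i-1}W$ is pure of weight $i$. The source and target of $l_i\colon B_iW\to Z_iW$ therefore have different weights, and $\pi_*l_i=0$. Thus for the diagram $W$ the map $\pi_*(l-k)=-\pi_*k$ is an isomorphism, and $|W|=0$ by (\ref{colim}).
\end{proof}

Together with (D2), this gives

\begin{coro}\label{exact}
The functor $\R$ sends any two consecutive morphisms of a distinguished triangle in $\D(A)$ to two consecutive morphisms of a distinguished triangle in $\T$. In particular, for every $Y\in\T$ the functor $[\R(-),Y]$ sends distinguished triangles to long exact sequences.
\end{coro}

\subsection{Proof of Theorem \ref{general}(ii)}

We show by induction on $\dim M$ that
$$\R\colon[M,L]\lra[\R M,\R L]$$
is bijective for all $M,L\in\D(A)$. If $\dim M=0$, then part (i) of the theorem and Lemma \ref{proj}(ii) identify both groups, compatibly, with $\Hom_A(H_*M,H_*L)$. Otherwise, Lemma \ref{proj}(iii) gives a distinguished triangle $M'\to F\to M\to M'[1]$ in which $M'$ and $F$ have smaller dimension than $M$. Since $\R$ is an additive functor, we get a commutative diagram of abelian groups
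{\small
$$\xymatrix@C=1.3em{[F[1],L]\ar[r]\ar[d] & [M'[1],L]\ar[r]\ar[d] & [M,L]\ar[r]\ar[d] & [F,L]\ar[r]\ar[d] & [M',L]\ar[d]\\
[\R(F[1]),\R L]\ar[r] & [\R(M'[1]),\R L]\ar[r] & [\R M,\R L]\ar[r] & [\R F,\R L]\ar[r] & [\R M',\R L].}$$}%
The upper row is exact, and so is the lower row by Corollary \ref{exact}. Shifting preserves dimension, so the four outer vertical maps are bijective by induction. By the five lemma the middle one is bijective too.

Finally, we show by induction on $\dim X$ that every $X\in\T$ lies in the essential image of $\R$. If $\dim X=0$, let $M$ be $\pi_*X$ with zero differential. Then $\pi_*\R M\cong\pi_*X$, so $\R M\cong X$ by Lemma \ref{proj}(ii). Otherwise, by Lemma \ref{proj}(iii), $X$ is a cone of a morphism between objects of smaller dimension. By induction and fullness, this morphism is isomorphic to $\R(f)$ for some $f$ in $\D(A)$. By Corollary \ref{exact}, $\R(\Cone(f))$ is also a cone of $\R(f)$, and hence is isomorphic to $X$.\qed

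\begin{remk}
As explained in \cite[Remark 6.3.1]{P12}, Franke's argument shows that $\R$ sends the first two morphisms of a distinguished triangle into a distinguished triangle when the first one is injective on homology. That condition is not preserved by rotation, so the five lemma could not be applied without knowing the third morphism. Corollary \ref{exact} has no such condition. We neither claim nor use that $\R$ is a triangulated functor.
\end{remk}

\subsection{Examples}

\begin{exmp}
For an odd prime $p$, the ring $\pi_*ko_{(p)}=\Z_{(p)}[\omega]$ with $|\omega|=4$ has global dimension two, so Theorem \ref{main} applies with $N=4$. For $KU$ it applies with $N=2$, since $\Z[u^{\pm1}]$ has graded global dimension one.
\end{exmp}

\begin{exmp}
The homotopy rings of $BP\langle n\rangle$ and $E(n)$ at a prime $p$ are concentrated in degrees divisible by $2(p-1)$ and have graded global dimension $n+1$ and $n$, respectively. So $\R$ is an equivalence for every symmetric ring spectrum model of $BP\langle n\rangle$ when $n+1<2(p-1)$, and of $E(n)$ when $n<2(p-1)$.
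\end{exmp}

\end{document}
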